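# The success probability of heralded unitary inversion: a linear law in the number of calls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(n,d)$ be the largest probability with which a sequential quantum circuit, making $n$ calls to an unknown $U\in U(d)$, can apply $U^{-1}$ exactly and signal that it has done so. We prove that $P(n,d)$ equals $(n-d+2)/d^2$ up to absolute constant factors in the whole range $d-1\le n\le d^2$. We also prove that $P(n,d)=(1+o(1))\,n/d^2$ in this range as soon as $n/d\to\infty$. Amplitude amplification gives only the order $n^2/d^4$. Thus, for $n\gg d$, the optimal probability of exact inversion is asymptotically equal to the optimal fidelity of approximate inversion.

## Introduction

Let $V=\mathbb C^d$ with $d\ge2$, and let $U$ be an unknown unitary operator on $V$. A *circuit with $n$ calls* is an operator-valued function

$$\Phi(U)=K_n(1\otimes U)K_{n-1}\cdots K_1(1\otimes U)K_0 \tag{0.1}$$

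with domain $V$, where the $K_t$ are contractions between finite-dimensional Hilbert spaces and do not depend on $U$. We call it a *heralded inverter* if

$$\Phi(U)\psi=\varphi(U)\otimes U^{-1}\psi\qquad (U\in U(d),\ \psi\in V) \tag{0.2}$$

for some vector $\varphi(U)$ of an auxiliary space. The optimal success probability is

$$P(n,d)=\sup_\Phi\ \min_U\|\varphi(U)\|^2 . \tag{0.3}$$

**Remark 1.** This is the usual model of probabilistic exact inversion by a quantum comb [1, 2]. Each contraction extends to an isometry whose extra component is flagged as a failure. Conversely, purifying all measurements brings the successful branch of any sequential protocol to the form (0.1), (0.2). Surplus calls can be made on an idle register, so $P(n,d)$ is nondecreasing in $n$.

The problem of finding $P(n,d)$ was raised by Quintino, Dong, Shimbo, Soeda and Murao [1, 2]. They showed that $P(n,d)=0$ for $n<d-1$, computed a few values numerically for $d=2,3$, and obtained

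$$P(n,d)\ge 1-(1-d^{-2})^{\lfloor (n+1)/d\rfloor}.$$

For $d\le n\le d^2$ this is of order $n/d^3$. Deterministic inversion was achieved for qubits in [3], and for every $d$ in [4], where amplitude amplification reaches certainty after about $\frac\pi2d^2$ calls. Stopping that algorithm early gives a success probability of order $n^2/d^4$.

In the other direction, certainty requires at least $d^2$ calls [5]. Chen, Yu and Zhang [6] bounded the average entanglement fidelity of approximate inversion by $(n+1)/d^2$, which also bounds $P(n,d)$. Very recently the number of calls needed for certainty was shown to be $d^2+1$ for $d\ge3$ [7, 8], and the fidelity $(n+1)/d^2$ was shown to be attained for $n\le d^2-3$ [7]. A circuit of fidelity less than one, however, need not have any branch on which it is exact. For heralded inversion, the bounds above leave a gap of order $d^2/n$, which can be as large as $d$. We close this gap.

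**Theorem.** *There are absolute constants $\gamma,C>0$ such that, for all $d\ge2$ and $d-1\le n\le d^2$,*

$$\gamma\,\frac{n-d+2}{d^2}\ \le\ P(n,d)\ \le\ \frac{n-d+2}{d(d-1)}, \tag{0.4}$$

$$\Big(1-C\,(d/n)^{1/8}\Big)\frac n{d^2}\ \le\ P(n,d)\ \le\ \frac{n+1}{d^2}. \tag{0.5}$$

**Remark 2.** The lower bounds are attained with a success probability independent of $U$. The upper bounds hold even for its Haar average. When $n/d$ stays bounded, the Theorem determines the order of $P(n,d)$ but not the leading constant. Gate counts and indefinite causal order are not considered.

Section 1 translates circuits into a transport of mass on Young diagrams with a marked box. Related representation-theoretic reductions underlie [3, 6, 7, 8], a description by flows is given for transposition in [9], and Kerov's interlacing sequences were already applied to inversion in [6]. We claim no novelty for the reduction itself, and we prove the version that we need. Section 2 expresses $P(n,d)$ in these terms and derives the upper bounds. Section 3 supplies the elementary transports from which the circuits of Section 4 are assembled. Section 5 gives the cost of a prescribed success probability. One auxiliary transport, across a square, is constructed in the Appendix.

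## 1. Sequential circuits and marked Young diagrams

The box in row $i$ and column $j$ has *content* $j-i$. We label the addable and removable boxes of a Young diagram $\lambda$ by their contents, and write $\lambda+c$ and $\lambda-c$ accordingly. Let $X_\lambda$ and $Y_\lambda$ be the monic polynomials whose zeros are the addable and the removable contents, respectively. Put

$$G_\lambda(z)=\frac{Y_\lambda(z)}{X_\lambda(z)}=\sum_{x\ \rm addable}\frac{g_\lambda(x)}{z-x},\qquad v_\mu(c)=\frac1{g_{\mu-c}(c)} . \tag{1.1}$$

By Kerov's formulas [10], $g_\lambda(c)$ is the hook product of $\lambda$ divided by that of $\lambda+c$, so it is positive. Moreover,

$$G_\emptyset(z)=\frac1z,\qquad G_{\lambda+c}(z)=G_\lambda(z)\,\frac{(z-c)^2}{(z-c)^2-1}. \tag{1.2}$$

**Lemma 1.1.** *Let $c,c'$ be removable contents of $\mu$, and let $f$ be an affine function. Then*

$$\sum_x\frac{f(x)\,g_\mu(x)}{(x-c)(x-c')}=\delta_{cc'}\frac{f(c)}{v_\mu(c)},\qquad v_\mu(c)=-\frac{X_\mu(c)}{Y_\mu'(c)} . \tag{1.3}$$

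*If $\mu$ has exactly $d$ rows, then*

$$\sum_c v_\mu(c)=|\mu|,\qquad \sum_c\frac{v_\mu(c)}{d+c}=d . \tag{1.4}$$

**Proof.** By (1.2), $G_\mu(c)=0$ and $G_\mu'(c)=-1/v_\mu(c)$. Partial fractions then give (1.3). Also $G_\mu(z)=z^{-1}+|\mu|z^{-3}+\cdots$, whence

$$\frac1{G_\mu(z)}=z-\sum_c\frac{v_\mu(c)}{z-c},\qquad \sum_c v_\mu(c)=|\mu|.$$

If $\mu$ has $d$ rows, then $-d$ is an addable content, so $1/G_\mu$ vanishes there. ∎

**Definition 1.1.** A *marked diagram* is a pair $(\lambda,c)$ in which $c$ is an addable content of $\lambda$. A *distribution of level $t$* is a nonnegative function $\pi$ on marked diagrams with $|\lambda|=t$. Its values are called *masses*.

A *move* from $\pi$ is a choice of vectors $\xi(\lambda,c,e)$ in a finite-dimensional Hilbert space, with $e$ running over the addable contents of $\lambda$, such that

$$\sum_e\|\xi(\lambda,c,e)\|^2\le\pi(\lambda,c).$$

Its result is the following distribution of level $t+1$:

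$$\pi'(\nu,x)=\sum_{e}\|\xi(\nu-e,x,e)\|^2+g_\nu(x)\Big\|\sum_c\frac{\sqrt{v_\nu(c)}}{x-c}\,\xi(\nu-c,c,c)\Big\|^2 . \tag{1.5}$$

Here $c$ runs over the removable contents of $\nu$, and $e$ over those for which $x$ is addable to $\nu-e$. A *run* is a sequence $\pi_0,\pi_1,\dots$ connected by moves, in which $\pi_0$ is the unit mass at $(\emptyset,0)$.

A vector with $e\ne c$ *fills* the box $e$ and leaves the mark in place. The vectors with $e=c$ and $\lambda+c=\nu$ *release* their marks at $\nu$, and these vectors interfere.

**Remark 1.1.** Three properties will be used throughout.

(a) *Conservation.* By (1.3), for every affine $f$,
$$\sum_{\nu,x} f(x)\pi'(\nu,x)=\sum_{\lambda,c,e} f(c)\|\xi(\lambda,c,e)\|^2 .$$

(b) *Additivity.* Moves can be multiplied by nonnegative numbers, and added by placing their vectors in orthogonal spaces. We may therefore split a distribution into parts, treat the parts separately, and discard any of them.

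(c) *Restriction.* The mass at $(\nu,x)$ involves only vectors $\xi(\lambda,c,e)$ with $\lambda+c$ and $\lambda+e$ contained in $\nu+x$. So a run can be restricted to a given diagram by setting all other vectors to zero. The masses inside that diagram do not change.

We now relate runs to circuits. For $\lambda$ with at most $d$ rows, let $\rho_\lambda$ be the corresponding irreducible representation of $U(d)$, on a space $V_\lambda$ of dimension $D_\lambda$. The hook-content formula gives

$$D_{\lambda+c}/D_\lambda=(d+c)\,g_\lambda(c). \tag{1.6}$$

For $\mu=\lambda+c$ with at most $d$ rows, fix an intertwiner $C_{\lambda\mu}:V_\lambda\otimes V\to V_\mu$ with $C_{\lambda\mu}C_{\lambda\mu}^\dagger=1$. Put $a_{\lambda\mu}(\psi)=C_{\lambda\mu}(\,\cdot\otimes\psi)$. By Schur's lemma,

$$\operatorname{tr}_V\big(C_{\lambda'\mu}^\dagger C_{\lambda\mu}\big)=\delta_{\lambda\lambda'}\frac{D_\mu}{D_\lambda}\,1,\qquad \operatorname{tr}_{V_\lambda}\big(C_{\lambda\mu}^\dagger C_{\lambda\mu}\big)=\frac{D_\mu}d\,1 . \tag{1.7}$$

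Hence

$$\Psi_{\lambda\mu}(U)\psi=\sqrt{d/D_\mu}\;a_{\lambda\mu}(\psi)\rho_\lambda(U) \tag{1.8}$$

defines an isometry from $V$ to $\operatorname{Hom}(V_\lambda,V_\mu)$ with the Hilbert–Schmidt norm.

By a *state of degree $t$* we mean a map $\Phi(U):V\to\mathcal H$ whose entries are homogeneous polynomials of degree $t$ in the entries of $U$. The matrix elements of the $\rho_\lambda$ with $|\lambda|=t$ form a basis of these polynomials, and $V_\lambda\otimes V=\bigoplus_\mu V_\mu$. So there is a unique expansion

$$\Phi(U)=\sum_{\lambda,\mu}T_{\lambda\mu}\Psi_{\lambda\mu}(U),\qquad T_{\lambda\mu}:\operatorname{Hom}(V_\lambda,V_\mu)\to\mathcal H .$$

For an operator $T$, let $|T|^2$ be $\operatorname{tr}T^\dagger T$ divided by the dimension of its domain. The *distribution of $\Phi$* is

$$\pi_\Phi(\lambda,c)=\frac d{d+c}\,|T_{\lambda,\lambda+c}|^2, \tag{1.9}$$

with the value zero if $\lambda+c$ has more than $d$ rows. Call $\Phi$ *standard* if the $T_{\lambda\mu}$ are scalar multiples of isometries with mutually orthogonal ranges.

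Applying a contraction does not increase $\pi_\Phi$. If $\Phi$ and $\Phi'$ are standard and $\pi_{\Phi'}\le\pi_\Phi$, then $\Phi'=K\Phi$ for a contraction $K$.

**Proposition 1.1.** *Let $\Phi$ be a state of degree $t$.*

*(a) If $\Phi$ is a circuit with $t$ calls, then $\pi_\Phi\le\pi_t$ for some run.*

*(b) If $\Phi$ is standard and $\pi_\Phi\le\pi_t$ for some run, then $\Phi$ is a circuit with $t$ calls.*

**Proof.** Both claims are clear for $t=0$, so we compute the effect of one call. All diagrams in this proof have at most $d$ rows. For $\mu=\lambda+c$ and $\nu=\lambda+e$, define

$$J_{\lambda\mu\nu}:\operatorname{Hom}(V_\lambda,V_\mu)\to\operatorname{Hom}(V_\nu,V_\mu)\otimes V,\qquad A\mapsto\sqrt{D_\lambda/D_\nu}\,(A\otimes1)C_{\lambda\nu}^\dagger .$$

By (1.7) these maps are isometries. For fixed $\mu,\nu$ and different $\lambda$, their ranges are orthogonal.

An operator $T_{\lambda\mu}$ with values in $\mathcal H'\otimes V$ can be regarded as an operator from
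$\operatorname{Hom}(V_\lambda\otimes V,V_\mu)=\bigoplus_\nu\operatorname{Hom}(V_\nu,V_\mu)$
to $\mathcal H'$, with the same Hilbert–Schmidt norm. Hence there are unique operators $T_{\lambda\mu\nu}:\operatorname{Hom}(V_\nu,V_\mu)\to\mathcal H'$ such that

$$T_{\lambda\mu}=\sum_\nu(T_{\lambda\mu\nu}\otimes1)J_{\lambda\mu\nu},\qquad\text{and}\qquad |T_{\lambda\mu}|^2=\sum_\nu|T_{\lambda\mu\nu}|^2 . \tag{1.10}$$

For $\kappa=\mu+x$, Schur's lemma gives a scalar $R$ such that

$$C_{\mu\kappa}\big(a_{\lambda\mu}(\psi)\otimes1\big)C_{\lambda\nu}^\dagger=R\;a_{\nu\kappa}(\psi), \tag{1.11}$$

and the left side vanishes unless $\nu\subset\kappa$. The number $R$ is a matrix element of the flip of the last two factors of $V_\lambda\otimes V\otimes V$. Thus (1.11) is a form, at $q=1$, of the exchange relation with a dynamical $R$-matrix [11]. We only need the diagonal entries, which are given by Young's orthogonal form [12]: if $\nu=\mu$, then $R=1/(x-c)$.

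Write $I_{\mu\kappa}B=C_{\mu\kappa}^\dagger B$. Since $(\rho_\lambda(U)\otimes U)C_{\lambda\nu}^\dagger=C_{\lambda\nu}^\dagger\rho_\nu(U)$, we obtain

$$(1\otimes U)J_{\lambda\mu\nu}\Psi_{\lambda\mu}(U)=\sum_\kappa\sqrt{\frac{D_\lambda D_\kappa}{D_\mu D_\nu}}\;R\;I_{\mu\kappa}\Psi_{\nu\kappa}(U). \tag{1.12}$$

If $\nu\neq\mu$, only $\kappa=\mu\cup\nu=\nu+c$ occurs. Its coefficient has modulus one, because the left side is an isometry. If $\nu=\mu$, then by (1.6) the coefficient of $\kappa=\nu+x$ is

$$\sqrt{\frac{d+x}{d+c}}\ \frac{\sqrt{g_\nu(x)v_\nu(c)}}{x-c}.$$

Fix $\nu$ and $\kappa$. By (1.7), $|(S\otimes1)I_{\mu\kappa}|=|S|$, and operators of this form with different $\mu$ are orthogonal in the Hilbert–Schmidt product. For $\mu\ne\nu$, the diagram $\lambda=\mu\cap\nu$ is determined by $\mu$. It follows that the distribution after the call is given by (1.5) with

$$\xi(\lambda,c,e)=\sqrt{d/(d+c)}\;T_{\lambda,\lambda+c,\lambda+e},$$

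these vectors being normed by $|\cdot|$. Induction gives (a).

For (b), take the vectors $\xi$ of the last move of the run, lying in a space $\mathcal K$. Put $\mathcal H'=\bigoplus_{\mu,\nu}\mathcal K\otimes\operatorname{Hom}(V_\nu,V_\mu)$, and let

$$T_{\lambda\mu\nu}A=\sqrt{(d+c)/d}\;\xi(\lambda,c,e)\otimes A$$

in the summand $(\mu,\nu)$. The state defined by (1.10) is standard, by the orthogonality of the ranges of the $J$'s. Its distribution is at most $\pi_{t-1}$, so by induction it is a circuit with $t-1$ calls.

After one more call the state is again standard, since $I_{\mu\kappa}^\dagger I_{\mu\kappa'}=\delta_{\kappa\kappa'}1$. Its distribution agrees with $\pi_t$ on marked diagrams with at most $d$ rows. A contraction turns it into $\Phi$. ∎

## 2. Heralded inversion: a variational formula and the upper bounds

**Proposition 2.1.** *$P(n,d)$ is the supremum of $\sum_\mu p_\mu$ over all runs and all numbers $p_\mu\ge0$ such that*

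$$p_\mu\,\frac{v_\mu(c)}{(d+c)^2}\le\pi_n(\mu-c,c)\qquad\text{for every removable content } c \text{ of }\mu. \tag{2.1}$$

*Here $\mu$ runs over the diagrams with $n+1$ boxes and exactly $d$ rows. The value is unchanged if the minimum in (0.3) is replaced by the Haar average.*

**Proof.** For such a diagram $\mu$, put

$$\Theta_\mu(U)\psi=D_\mu^{-1/2}\rho_\mu(U)\otimes U^{-1}\psi\ \in\ \operatorname{End}(V_\mu)\otimes V .$$

By (1.4) and (1.6), $\sum_cD_{\mu-c}=dD_\mu$. So the ranges of the isometries $J_{\lambda\mu\mu}$, with $\lambda=\mu-c$, form an orthogonal decomposition of $\operatorname{End}(V_\mu)\otimes V$. We have

$$J_{\lambda\mu\mu}^\dagger(B\otimes\chi)=\sqrt{D_\lambda/D_\mu}\,B\,a_{\lambda\mu}(\chi),\qquad \rho_\mu(U)a_{\lambda\mu}(U^{-1}\psi)=a_{\lambda\mu}(\psi)\rho_\lambda(U).$$

Therefore

$$\Theta_\mu=\sum_\lambda\sqrt{\frac{D_\lambda}{dD_\mu}}\;J_{\lambda\mu\mu}\Psi_{\lambda\mu}. \tag{2.2}$$

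Thus $\Theta_\mu$ is a standard state of degree $n$, with mass $v_\mu(c)/(d+c)^2$ at $(\mu-c,c)$. If (2.1) holds, Proposition 1.1(b) shows that $\bigoplus_\mu\sqrt{p_\mu}\,\Theta_\mu$ is a circuit. It is a heralded inverter with success probability $\sum p_\mu$ for every $U$.

Conversely, let $\Phi$ be a heralded inverter. From $\varphi(U)\otimes\psi=\Phi(U)U\psi$ we see that $\varphi$ is a homogeneous polynomial of degree $n+1$. The function $\varphi(U)\otimes U^{-1}$ is also polynomial, so the irreducible polynomial $\det U$ divides $\varphi$. Hence

$$\varphi(U)=\sum_\mu D_\mu^{-1/2}S_\mu\big(\rho_\mu(U)\big)$$

for some linear maps $S_\mu$, where only diagrams with $d$ rows occur.

Put $p_\mu=|S_\mu|^2$. By Schur orthogonality, the Haar average of $\|\varphi\|^2$ is $\sum p_\mu$. By (2.2) and (1.10), the distribution of $\Phi=\sum(S_\mu\otimes1)\Theta_\mu$ is the left side of (2.1). Proposition 1.1(a) completes the proof. ∎

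**Remark 2.1.** As a check, let $n=d=2$, so that $\mu=(2,1)$. Releasing the initial mark gives masses $\frac12$ at $((1),\pm1)$. In the second move, fill for the mark $-1$. For the mark $1$, fill with mass $y$ and release the rest. Conditions (2.1) become $\frac32p\le\frac23-\frac y3$ and $\frac16p\le y$. They give $p=\frac37$, the value found numerically in [1].

**Proposition 2.2.** *For $n\ge d-1$,*

$$P(n,d)\le\frac{(n-d+2)(n+1)}{d\,\big((d-1)(n+1)+d\big)} . \tag{2.3}$$

**Proof.** Put $s=n-d+2$. Every $\mu$ in (2.1) has at most $s$ columns, so we may restrict the run to the first $s$ columns. All marks that then carry mass have content at most $s$. Conservation for the nonnegative function $f(c)=s-c$ gives

$$\sum_{\lambda,c}(s-c)\,\pi_n(\lambda,c)\le s .$$

On the other hand, (1.4) and the Cauchy–Schwarz inequality give

$$\sum_c\frac{(s-c)v_\mu(c)}{(d+c)^2}=(n+2)\sum_c\frac{v_\mu(c)}{(d+c)^2}-d\ \ge\ \frac{(n+2)d^2}{n+1}-d .$$

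Multiply this by $p_\mu$, sum over $\mu$, and use (2.1). ∎

The right side of (2.3) is smaller than $(n-d+2)/(d(d-1))$. For $n+1\le d^2$ it is also at most $(n+1)/d^2$, and for $n=d^2$ the latter bound is trivial. This proves the upper bounds in (0.4) and (0.5).

## 3. Transport along hooks and inside rectangles

The two simplest transports follow directly from (1.5).

*Filling.* Mass at $(\lambda,c)$ can be carried without loss to $(\lambda',c)$ whenever $\lambda\subset\lambda'$ and the marked box is addable to both diagrams.

*Advancing.* Release a single mass at $(\lambda,c)$, and keep the part that arrives at a neighbouring addable box $x=c\pm1$. The fraction kept is $g_{\lambda+c}(x)/g_\lambda(c)$. These fractions telescope. So a mark advancing along a row or a column keeps the fraction

$$g_{\rm final}\,/\,g_{\rm initial}. \tag{3.1}$$

For the hook $\lambda=(\ell,1^{h-1})$ we have

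$$g_\lambda(\ell)=\frac1\ell\Big(1-\frac1{\ell+h}\Big),\qquad g_\lambda(-h)=\frac1h\Big(1-\frac1{\ell+h}\Big). \tag{3.2}$$

Hence a mark advancing along the arm or the leg of a hook, from content $\pm\ell$ to content $\pm\ell'$, keeps at least the fraction $\ell/\ell'$.

Interference can avoid this loss. It is conveniently described by polynomials.

**Lemma 3.1.** *Let $\nu$ have $r$ removable boxes, and put $\Pi=X_\nu Y_\nu$. Let $Q$ be a polynomial of degree at most $2r-2$ that is nonnegative on $\mathbb R$. Then the masses $Q(c)/|\Pi'(c)|$ at $(\nu-c,c)$ can be released into the masses $Q(x)/|\Pi'(x)|$ at $(\nu,x)$. The second moment of the content increases by the coefficient of $z^{2r-2}$ in $Q$.*

**Proof.** Write $Q=|N|^2$ on $\mathbb R$, where $N$ is a complex polynomial of degree less than $r$. Define scalars $\xi_c$ by

$$\frac{N(z)}{Y_\nu(z)}=\sum_c\frac{\sqrt{v_\nu(c)}\,\xi_c}{z-c}.$$

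Formulas (1.1), (1.3) and (1.5) give the stated masses. They also show that $\Pi'(x)>0>\Pi'(c)$. So the residues of $Q/\Pi$ are the outgoing masses and the negatives of the incoming ones. Comparing coefficients of $z^{-3}$ at infinity proves the last claim. ∎

**Lemma 3.2.** *Let $\eta_a=(a,1^{a-1})$ with $a\ge1$. There is a run that puts mass $\frac12$ at each of $(\eta_a,a)$ and $(\eta_a,-a)$.*

**Proof.** For $a=1$, release the initial mark. To pass from $a$ to $a+1$, fill in each of the two parts the box marked in the other part. Then release at $\eta_{a+1}$, using Lemma 3.1 with

$$\Pi=z(z^2-a^2)\big(z^2-(a+1)^2\big),\qquad Q=(2a+1)z^2 .$$

The masses at $\pm a$ and at $\pm(a+1)$ all equal $\frac12$, and the mass at $0$ vanishes. ∎

A transport constructed from the empty diagram can be reproduced in a corner of another diagram. Let $\Lambda$ be a diagram, and let $W$ be a rectangle disjoint from $\Lambda$ such that $\Lambda\cup W$ is a diagram. Let $c_0$ be the content of the upper left box of $W$. We place diagrams $\lambda$ that fit into $W$ at this box, and set

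$$h(u)=u\,G_\Lambda(c_0+u). \tag{3.3}$$

**Lemma 3.3.** *Any sequence of moves inside $W$ that starts with unit mass at $(\emptyset,0)$ can be reproduced starting with unit mass at $(\Lambda,c_0)$. A mass $m$ at $(\lambda,u)$, where $\lambda+u\subset W$, becomes the mass $m\,h(u)/h(0)$ at $(\Lambda\cup\lambda,c_0+u)$.*

**Proof.** By (1.2), $G_{\Lambda\cup\lambda}(c_0+u)=h(u)G_\lambda(u)$. For boxes of $W$ this gives $h(u)>0$ and

$$g_{\Lambda\cup\lambda}(c_0+u)=h(u)g_\lambda(u),\qquad v_{\Lambda\cup\nu}(c_0+u)=v_\nu(u)/h(u).$$

Now multiply each vector $\xi(\lambda,u,e)$ by $\sqrt{h(u)/h(0)}$ in (1.5). ∎

The last transport, proved in the Appendix, crosses a square along its diagonal.

**Lemma 3.4.** *For every $k\ge1$ there is a run that puts mass at least $1-2k^{-1/8}$ at the last box of the $k\times k$ square, that is, at $((k^{k-1},k-1),0)$.*

## 4. Circuits attaining the linear law

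By (1.4), $v_\mu(c)/(d+c)^2\le d/(d+c)$. So (2.1) holds at a corner $c$ as soon as

$$\pi_n(\mu-c,c)\ge p_\mu\,\frac d{d+c}. \tag{4.1}$$

Each of our circuits uses a single diagram $\mu$. For a small number of calls it is a hook.

**Proposition 4.1.** *Let $n\ge d-1$ and $\ell=\min(n-d+2,\,d)$. Then $P(n,d)\ge\ell/(4d^2)$.*

**Proof.** Take $\mu=(\ell,1^{d-1})$, which has at most $n+1$ boxes. If $\ell=1$, advance down the first column. By (3.1), mass $1/d$ arrives at content $1-d$, and (4.1) holds with $p_\mu=1/d^2$.

If $\ell\ge2$, Lemma 3.2 gives mass $\frac12$ at each of the boxes $(1,\ell)$ and $(\ell,1)$. In the first part, fill the first column down to row $d$. In the second part, fill the box $(1,\ell)$ and advance to $(d,1)$. By (3.2), the mass arriving there is at least $(\ell-1)/(2(d-1))$. So (4.1) holds at both corners with

$$p_\mu=\frac{\ell-1}{2d(d-1)}\ge\frac\ell{4d^2}. \qquad ∎$$

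For more calls we use a $d\times K$ rectangle with a few long rows attached. The aim is to bring almost all the mass to the corner of the rectangle, whose content is $K-d$. Since the mean content is conserved, a small mass must travel far to the right, and the long rows make room for it.

**Proposition 4.2.** *Let $r,K,b$ be integers with $2\le r<K\le d-r$, $\;4r^3\le d$ and $b\ge2d$. If $n+1\ge Kd+r(b-K)$, then*

$$P(n,d)\ge\frac Kd\Big(1-2^{-r}-\frac d{b-r}-\frac rK-\frac2{(K-r)^{1/8}}-\frac{4r^3}d\Big). \tag{4.2}$$

**Proof.** Take $\mu=(b^r,K^{d-r})$. By monotonicity we may assume that $n+1=|\mu|$. The removable contents of $\mu$ are $c_1=K-d$ and $c_2=b-r$. Put $a=d-K\ge r$ and $L=b-r>a$.

*Step 1: one round, started from the empty diagram.* Apply Lemma 3.2, and set aside the mass $\frac12$ at content $-a$. Release the other half successively at the hooks $(\ell,1^{a-1})$, for $\ell=a+1,\dots,L$. The addable contents of such a hook are $-a$, $0$ and $\ell$. Each time, set aside the masses arriving at $-a$ and at $0$, and continue with the mass at $\ell$.

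Let $\alpha$ and $\beta$ be the total masses set aside at the boxes $(a+1,1)$ and $(2,2)$. Let $\omega$ be the mass left at content $L$, which we discard. Conservation gives $\alpha+\beta+\omega=1$ and $a\alpha=L\omega$. Since $\alpha\ge\frac12$, we have $\beta\le\frac12$. Hence

$$\sum_{j=0}^{r-1}\alpha\beta^j=(1-\beta^r)\frac L{L+a}\ \ge\ 1-2^{-r}-\frac d{b-r}. \tag{4.3}$$

*Step 2: repeating the round.* Let $\Lambda_j=(b^j,j^{d-j})$. For $j=0,\dots,r-1$, reproduce Step 1 starting from $(\Lambda_j,0)$, inside the rectangle formed by rows $j+1,\dots,d$ and columns $j+1,\dots,b$. The function (3.3) is

$$h_j(u)=\Big(1-\frac j{d+u}\Big)\Big(1-\frac j{b-u}\Big),\qquad\text{so that}\qquad \frac{h_j(-a)}{h_j(0)}\ge1-\frac rK .$$

By Lemma 3.3, exactly the fraction $\beta$ returns to content $0$. Its mark is at the box $(j+2,j+2)$. We fill its diagrams up to $\Lambda_{j+1}$ and use it in the next round.

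Thus round $j$ starts with mass $\beta^j$. It delivers mass at least $(1-r/K)\alpha\beta^j$ to the box $(j+a+1,j+1)$.

*Step 3: crossing the remaining square.* That box is the upper left box of the square $S_j$ of side $K-j$ whose lower right box is $(d,K)$. Since $a\ge r$, the set $\mu\setminus S_j$ is a diagram. It contains the diagrams delivered in round $j$, so we can fill them up to $\mu\setminus S_j$.

Apply Lemma 3.4 inside $S_j$. The initial and final contents are equal, so Lemma 3.3 introduces no further factor. All parts now end at the same marked diagram $(\mu-c_1,c_1)$. By (4.3), we have a run that puts there a mass

$$\theta\ \ge\ 1-2^{-r}-\frac d{b-r}-\frac rK-\frac2{(K-r)^{1/8}} . \tag{4.4}$$

*Step 4: the second corner.* Exactness also requires some mass at $c_2$. The addable contents of $\mu$ are $-d$, $K-r$ and $b$. So (1.3) gives

$$v_\mu(c_2)=\frac{r(b-K)(d+c_2)}{b-K+d-r}\le r(d+c_2). \tag{4.5}$$

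Hence mass $r/b$ at $(\mu-c_2,c_2)$ suffices for (2.1) whenever $p_\mu\le1$.

We construct a second run. Lemma 3.2 gives mass $\frac12$ at $(\eta_d,d)$. Advance it to the box $(1,b)$, keeping at least the fraction $d/b$. Fill all of $\mu$ except its last column. The marked diagram now has

$$g=\frac{r\,(b-1-K+d)}{(b-1+d)(b-1-K+r)}\le\frac{2r}{d+c_2},$$

because $b-1-K+r\ge d$. Finally, advance down the last column to $(r,b)$. By (3.1) and (4.5), this keeps at least the fraction $1/(2r^2)$. So the second run puts mass at least $d/(4br^2)$ at $(\mu-c_2,c_2)$.

Mix the two runs with weights $1-\varepsilon$ and $\varepsilon=4r^3/d$. The mass at $c_2$ is then at least $r/b$, and the mass at $c_1$ is at least $(1-\varepsilon)\theta$. Since $d+c_1=K$, condition (4.1) holds at $c_1$ with $p_\mu=(1-\varepsilon)\theta K/d$. Proposition 2.1 and (4.4) give (4.2). ∎

**Proof of the Theorem.** Only the lower bounds remain. Put $y=n/d\le d$ and choose

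$$r=\lceil\log_2y\rceil,\qquad b=d\lceil\sqrt y\,\rceil,\qquad K=\lfloor y\rfloor-r\lceil\sqrt y\,\rceil .$$

Once $y$ exceeds an absolute constant, all hypotheses of Proposition 4.2 hold. Moreover, $K=y\,(1-O(y^{-1/2}\log y))$, and each error term in (4.2) is $O(y^{-1/8})$. This proves the lower bound in (0.5) for large $y$. For the remaining $y$ it holds trivially after enlarging $C$.

Now fix $y_0\ge1$ with $Cy_0^{-1/8}\le\frac12$. If $n\ge y_0d$, then (0.5) gives $P(n,d)\ge(n-d+2)/(2d^2)$. If $n<y_0d$, the number $\ell$ of Proposition 4.1 is at least $(n-d+2)/y_0$. So (0.4) holds with $\gamma=1/(4y_0)$. ∎

## 5. Application to the cost of a prescribed success probability

Let $N(p,d)$ be the least $n$ such that $P(n,d)\ge p$.

**Corollary 5.1.** *If $0<p=p(d)\le1$ and $pd\to\infty$, then $N(p,d)=(1+o(1))\,p\,d^2$.*

**Proof.** The upper bound in (0.5) gives $N(p,d)\ge pd^2-1$. Fix $\delta>0$ and put $n=\lceil(1+\delta)pd^2\rceil$. If $n\le d^2$, then (0.5) gives $P(n,d)\ge p$ for large $d$. If $n\ge d^2+1$ and $d\ge3$, then $P(n,d)=1$, because $d^2+1$ calls suffice for deterministic exact inversion [7, 8]. ∎

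For example, success probability $\frac12$ costs asymptotically $\frac12d^2$ calls, whereas amplitude amplification uses $\frac\pi4d^2$. Success probability $d^{-1/2}$ costs asymptotically $d^{3/2}$ calls, instead of $d^{7/4}$.

**Remark 5.1.** The Theorem shows when a heralded exact result is harder to obtain than an approximate one. For $d-1\le n\le d^2$, the ratio of $P(n,d)$ to the fidelity bound $(n+1)/d^2$ behaves as follows:

- It tends to $0$ if $d\to\infty$ and $n/d\to1$.
- It is bounded below by a positive constant if $n\ge(1+\delta)d$ for a fixed $\delta>0$.
- It tends to $1$ if $n/d\to\infty$.

## Appendix. Transport across a square

We prove Lemma 3.4. By Proposition 2.1, it corresponds to inversion in dimension $k$ with $k^2-1$ calls and probability close to one. It is therefore an approximate relative of the exact constructions of [7, 8]. The argument below does not use them.

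Let $\delta_t=(t,t-1,\dots,1)$ be the staircase, and put

$$X_t(z)=\prod_{i=0}^t(z-t+2i),\qquad \Pi_t=X_tX_{t-1},\qquad\text{so that}\quad \Pi_{t+1}=\big(z^2-(t+1)^2\big)\Pi_t .$$

The addable contents of $\delta_t$ are the zeros of $X_t$, and the removable ones are the zeros of $X_{t-1}$. Write $v_t=v_{\delta_t}$. By (1.3), the values of $v_t$ are $A_jA_{t-1-j}$ for $0\le j<t$, where

$$A_j=\prod_{l=1}^j\frac{2l+1}{2l},\qquad A_j^2=(2j+1)\prod_{l=1}^j\Big(1-\frac1{4l^2}\Big).$$

For $j\ge1$ we have $A_j^2\le\frac34(2j+1)$. It follows that

$$v_t\le\tfrac34\,t\qquad(t\ge2). \tag{A.1}$$

If both indices $j$ and $t-1-j$ are positive, this follows from the inequality of arithmetic and geometric means. If one of them is zero, it follows from $4(2t-1)\le3t^2$.

**Proposition A.** *There are symmetric probability distributions $\sigma_t$ on the zeros of $X_t$, for $t\ge0$, and even polynomials $Q_t\ge0$ of degree at most $2t-2$, for $t\ge1$, with the following properties. The function $Q_t/|\Pi_t'|$ equals $\sigma_{t-1}$ on the zeros of $X_{t-1}$ and $\sigma_t$ on the zeros of $X_t$. The second moment $M_t$ of $\sigma_t$ is at most $t^{3/4}$.*

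**Proof.** Start with $\sigma_0(0)=1$ and $Q_1=1$, so that $\sigma_1(\pm1)=\frac12$ and $M_1=1$. At each later stage it suffices to find $Q_t$ with the required values on the zeros of $X_{t-1}$. Lemma 3.1 and conservation then supply $\sigma_t$.

For a symmetric function $\sigma\ge0$ on the zeros of $X_{t-1}$ with no mass at $0$, put

$$Q_t[\sigma](z)=\sum_{a>0}4a^2v_t(a)\,\sigma(a)\Big(\frac{X_{t-1}(z)}{z^2-a^2}\Big)^2 .$$

This is an even nonnegative polynomial of degree at most $2t-4$. By (1.3), $Q_t[\sigma]/|\Pi_t'|=\sigma$ on the zeros of $X_{t-1}$.

Let $t$ be even. The zeros of $X_{t-1}$ are odd, so we may take $Q_t=Q_t[\sigma_{t-1}]$. Lemma 3.1 gives $M_t=M_{t-1}$. By (A.1), the coefficient of $z^{2t-4}$ in $Q_t$ is at most $\frac32tM_{t-1}$.

For the next index $T=t+1$, put $\sigma'(x)=x^2\sigma_t(x)/T^2$ and

$$Q_T=\frac{(z^2-T^2)^2}{T^2}\,Q_t+Q_T[\sigma'].$$

On the zeros of $X_t$, the first term contributes $(1-x^2/T^2)\sigma_t(x)$ to $Q_T/|\Pi_T'|$, and the second term contributes the rest of $\sigma_t(x)$. Only the first term can reach degree $2T-2$. Lemma 3.1 therefore gives

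$$M_T\le M_{T-2}\Big(1+\frac{3t}{2T^2}\Big)\le M_{T-2}\,e^{3/(2T)}.$$

Since $\frac13+\frac15+\dots+\frac1T\le\frac12\log T$, the bound on $M_t$ follows. ∎

We also need to know that moves are stable under a change of their input. Put

$$\Delta(\pi,\tilde\pi)^2=\sum_{\lambda,c}\Big(\sqrt{\pi(\lambda,c)}-\sqrt{\tilde\pi(\lambda,c)}\Big)^2 .$$

**Proposition B.** *Suppose that a move takes $\pi$ to $\pi'$, and let $\tilde\pi$ be a distribution of the same level as $\pi$. Then some move takes $\tilde\pi$ to a distribution $\tilde\pi'$ with $\Delta(\pi',\tilde\pi')\le\Delta(\pi,\tilde\pi)$.*

**Proof.** Put $\tilde\xi=\xi\sqrt{\tilde\pi/\pi}$ where $\pi>0$, and $\tilde\xi=0$ elsewhere. Then $\sum\|\xi-\tilde\xi\|^2\le\Delta(\pi,\tilde\pi)^2$.

By (1.5), $\sqrt{\pi'(\nu,x)}$ is the norm of a direct sum of vectors depending linearly on $\xi$. By conservation, the map from $\xi$ to the family of all these vectors is an isometry. The triangle inequality gives the claim. ∎

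**Proof of Lemma 3.4.** We may assume that $k\ge2$. For $t=1,\dots,k-1$, fill each marked diagram $(\delta_{t-1},c)$ up to $(\delta_t-c,c)$, and release at $\delta_t$ using $Q_t$. This run puts the mass $\sigma_{k-1}(x)$ at $(\delta_{k-1},x)$, with the marks on the antidiagonal of the square.

For the second half, let $\nu_t$ be the square with a rotated copy of $\delta_t$ removed from its lower right corner. In particular, $\nu_{k-1}=\delta_k$. For $1\le t\le k-1$, the removable contents of $\nu_t$ are the zeros of $X_t$. Its addable contents are $\pm k$ and the zeros of $X_{t-1}$. So the polynomial $\Pi$ of Lemma 3.1 is $(z^2-k^2)\Pi_t$. Put

$$\tau_t(x)=\frac{k^2}{k^2-x^2}\,\sigma_t(x).$$

Releasing at $\nu_t$ with $Q=k^2Q_t$ takes $\tau_t$ to $\tau_{t-1}$, together with some mass at $\pm k$, which we discard. Alternate such releases with fillings, for $t=k-1,\dots,1$. This carries $\tau_{k-1}$ to the mass $\tau_0(0)=1$ at the last box of the square.

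The first half supplies $\sigma_{k-1}$ rather than $\tau_{k-1}$. However, by Proposition A,

$$\Delta(\tau_{k-1},\sigma_{k-1})^2\le\sum_x\big(\tau_{k-1}(x)-\sigma_{k-1}(x)\big)=\sum_x\frac{x^2\sigma_{k-1}(x)}{k^2-x^2}\le\frac{M_{k-1}}{2k-1}\le k^{-1/4}.$$

Apply Proposition B to each move of the second half. The resulting run puts mass at least $(1-k^{-1/8})^2\ge1-2k^{-1/8}$ at the last box. ∎
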